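# A short proof that finitely dependent processes are finitary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spinka proved that every invariant finitely dependent process on a transitive amenable graph is a finitary factor of an i.i.d. process. If distinct vertices have distinct balls, the source can be chosen with entropy arbitrarily close to that of the process. We give one short, self-contained proof of both statements. A partial sample is extended on larger and larger finite sets by greedy bin packing. Each attempt only has to succeed with probability bounded away from zero, and the zero–one law does the rest.

## 1. Introduction

### The theorem

As in [9], $G$ is an infinite, connected, locally finite graph, and $\Gamma$ is a group of automorphisms acting transitively on its vertices. Fix a vertex $o$. Write $F^{+r}$ for the set of vertices within distance $r$ of $F$, and $B_r(v)=\{v\}^{+r}$.

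We assume that $G$ is *amenable*: there are finite nonempty sets with arbitrarily small ratio of boundary edges to vertices. Since $|F^{+r}\setminus F|$ is at most $|B_r(o)|$ times the number of boundary edges of $F$, this gives
$$\inf_F |F^{+r}|/|F|=1\qquad\text{for every } r. \tag{1}$$

Let $X=(X_v)$ be a $\Gamma$-invariant random field with values in a finite or countable set $S$. It is *$k$-dependent* if $X_A$ and $X_B$ are independent whenever $\operatorname{dist}(A,B)>k$. Its entropy is $h(X)=\inf_F H(X_F)/|F|$. Both infima are over finite nonempty sets, and logarithms are in base 2.

Our i.i.d. sources carry at each vertex either finitely many symbols from finite alphabets or infinitely many bits. We call these symbols or bits *digits*. The field $X$ is a *finitary $\Gamma$-factor* of a source $\xi$ if there is a measurable $\Gamma$-equivariant map $\varphi$ such that $\varphi(\xi)$ has the law of $X$ and the following holds. For almost every input $y$ there is a finite set of digits such that $\varphi(y')_o=\varphi(y)_o$ for every $y'$ agreeing with $y$ on those digits.

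**Theorem.** *Suppose that $X$ is $k$-dependent for some $k$.*

**(a)** *$X$ is a finitary $\Gamma$-factor of an i.i.d. process.*

**(b)** *Suppose also that $B_r(u)\ne B_r(v)$ for all $u\neq v$ and $r\ge0$. Let $0<\rho<1$, and let $\nu$ be a distribution on a finite set with $H(\nu)>h(X)$. Then $X$ is a finitary $\Gamma$-factor of the i.i.d. process with marginal $\mathrm{Bernoulli}(\rho)\otimes\nu$.*

Part (a) is Theorem 1.1 of [9]. If $S$ is finite, take $\rho$ small and $H(\nu)$ close to $h(X)$ in (b). The source then has entropy less than $h(X)+\varepsilon$, which is Theorem 1.2 of [9].

### Previous proofs

For translations of $\mathbb Z$, Smorodinsky [8] proved the stronger statement that finite-valued finitely dependent processes are finitarily isomorphic to i.i.d. processes.

The general theorem is due to Spinka [9]. He first builds a finitary exhaustion of $G$ by finite cells, using stabilizer-invariant Følner sets, Voronoi cells for an asymmetric distance, and mass transport. Part (a) then follows quickly. For the entropy bound he builds a finitary order of type $\mathbb Z$ on the vertices and runs Knuth–Yao simulations in all cells, which fetch unused bits along this order. He then proves that the fetched bits are independent and, by mass transport, that every simulation halts.

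Meyerovitch and Spinka [6] later showed that, in a setting which includes that of (b), every countable-valued finite-entropy finitary factor of an i.i.d. process has a finite-valued source of nearly optimal entropy. This stronger result gives a second route from (a) to the entropy bound. It goes through orders of type $\mathbb Z$ and a relative finitary isomorphism theorem. Timár [10] gives finitary exhaustions, from uniform labels, on invariantly amenable unimodular random graphs.

### What is new

The contribution is the proof. In view of [6], no novelty is claimed for the slight extra generality of (b). There are two simplifications.

1. **No random bits are tracked or transported.** We maintain only one property: the output so far can be coupled to agree with $X$. A bin-packing lemma (Lemma 4) extends any such output on a finite set, reusing all the randomness in that set.
2. **A constant success probability is enough.** Hence the geometry reduces to a maximal packing that covers a sixth of the graph (Lemma 2). The entropy of $X$ enters through Markov's inequality.

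The proof needs no unimodularity, mass transport, invariant Følner sets, global order, simulation theorem or isomorphism theorem. It assumes only basic properties of Shannon entropy, the weak law of large numbers, and the zero–one law for invariant events of an i.i.d. field.

Several ingredients are borrowed ideas, and all of them are proved below. Sampling on nested, separated cells comes from [9]. The labels of Lemma 1 come from Harel and Spinka [4]. Maximal packings of Følner sets go back to [2, 7]. Extending partial assignments across scales goes back to Keane and Smorodinsky [5], and partial processes also appear in [6]. Greedy packing of atoms is a standard device in random number generation [3, Chapter 2]. Lemma 5 is an instance of Shearer's inequality [1].

### The source

The source is a pair $(\eta,Y)$ of independent i.i.d. fields. We use $\eta$ to choose finite sets and $Y$ to sample on them.

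- In case (a), $\eta_v$ and $Y_v$ are infinite sequences of fair bits.
- In case (b), $\eta_v\sim\mathrm{Bernoulli}(\rho)$ and $Y_v\sim\nu$. We may assume that $\nu$ has full support.

A function of the source is *local* if it depends on a fixed finite set of digits.

## 2. Tiles

**Lemma 1 (labels).** *There are labellings $\ell_1,\ell_2,\dots$ of the vertices, each an equivariant function of $\eta$ using finitely many labels, such that every $\ell_m(v)$ is local and*
$$\mathbb P(\ell_m(u)=\ell_m(v))\to0\quad\text{as } m\to\infty,\qquad\text{for all } u\ne v.$$

*Proof.* In case (a), let $\ell_m(v)$ be the first $m$ bits of $\eta_v$.

In case (b), let $N_j(v)=\sum_{w\in B_j(v)}\eta_w$ and $\ell_m(v)=(N_0(v),\dots,N_m(v))$. Put $e=\operatorname{dist}(u,v)$. The set $B_j(u)\triangle B_j(v)$ is nonempty, and the distances from $u$ to its elements lie in $(j-e,j+e]$. So these sets are disjoint for $j=0,2e,4e,\dots$. The difference $N_j(u)-N_j(v)$ is a signed sum of $\eta$ over this set. For these $j$, the events $N_j(u)=N_j(v)$ are therefore independent, and each has probability at most $\max(\rho,1-\rho)<1$. ∎

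**Lemma 2 (tiles).** *Let $r\ge1$ and $0<\delta\le1$. There are constants $m,M$ and a family of finite nonempty sets, called tiles, that depends equivariantly on $\eta$ and has the following properties.*

1. *Whether a given set is a tile is local.*
2. *Tiles have diameter at most $M$ and are at distance greater than $r$ from each other.*
3. *Every tile $T$ satisfies $|T^{+r}|\le(1+\delta)|T|$, and $\ell_m$ is injective on $T^{+r}$.*
4. *The vertex $o$ lies in a tile with probability at least $1/6$.*

*Proof.* Write $\partial A=A^{+r}\setminus A$. By (1), choose a finite nonempty $F$ with $|\partial F|\le\delta|F|/4$, and let $M$ be its diameter. By Lemma 1, choose $m$ so that the event $E$ that $\ell_m$ is injective on $F^{+(M+r)}$ has probability at least $3/4$.

Call a nonempty set $T$ a *candidate* if it has diameter at most $M$, satisfies $|\partial T|\le\delta|T|$, and $\ell_m$ is injective on $T^{+(M+r)}$. Distinct candidates $T,T'$ within distance $r$ have different label sets $\ell_m(T)\neq\ell_m(T')$, because both lie in $T^{+(M+r)}$.

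Go through the finitely many possible label sets in a fixed order. For each, accept as tiles all candidates with that label set that are at distance greater than $r$ from all tiles accepted earlier. There are finitely many rounds and each is local, so properties 1–3 hold. Moreover, every candidate is within distance $r$ of a tile.

Let $U$ be the union of the tiles, and put $a=\mathbb P(o\in U)$ and $b=\mathbb P(o\in\partial U)$. For a finite set $K$, summing $|\partial T|\le\delta|T|$ over the tiles within distance $r$ of $K$ gives
$$|K\cap\partial U|\le\delta\,|U\cap K^{+(M+r)}|.$$
Taking expectations gives $b|K|\le\delta a|K^{+(M+r)}|$. Hence $b\le\delta a$ by (1).

Now consider the leftover set $F'=F\setminus U^{+r}$. It is not within distance $r$ of any tile, so it is not a candidate, and $\partial F'\subset\partial F\cup(F\cap\partial U)$. On $E$, it can fail to be a candidate only by being empty or by having a large boundary. So on $E$,
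$$\delta|F'|\le|\partial F'|\le\delta|F|/4+|F\cap\partial U|.$$
Off $E$, use $|F'|\le|F|$. Since $\mathbb E|F'|=(1-a-b)|F|$, we get
$$1-a-b\le\tfrac14+b/\delta+\tfrac14 .$$
As $b\le b/\delta\le a$, this gives $3a\ge1/2$. ∎

## 3. Partial samples

A *partial configuration* on a set $C$ is a function $s$ from a subset $\operatorname{dom}s$ of $C$ to $S$. It is *full* if $\operatorname{dom}s=C$. We write $s\subset x$ if $x$ extends $s$.

A *rule* on a finite set $C$ is a local map $f$ sending each value of $Y_C$ to a partial configuration on $C$. It is *admissible* if $f(Y_C)$ and $X_C$ can be coupled so that $f(Y_C)\subset X_C$ almost surely. We call the joint law $q(s,x)$ of such a coupling a *witness* for $f$.

The next lemma is the only place where finite dependence is used.

**Lemma 3 (gluing).** *Let $C_1,\dots,C_j$, with $j\ge 0$, be subsets of a finite set $C$ at distance greater than $k$ from each other. If $f_i$ is an admissible rule on $C_i$ for each $i$, then $y\mapsto\bigcup_i f_i(y_{C_i})$ is an admissible rule on $C$.*

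*Proof.* The $Y_{C_i}$ are mutually independent, and so are the $X_{C_i}$ by $k$-dependence. Take the product of the given couplings. Then sample $X$ on the rest of $C$ from its conditional law. ∎

**Lemma 4 (filling).** *Let $f$ be an admissible rule on $C$ with witness $q$. Let $W$ be a finite list of digits of $Y_C$ that includes those on which $f$ depends, and let $p$ be the law of $W$. There is an admissible rule $g$ on $C$, depending only on $W$, such that each $g(w)$ is either $f(w)$ or a full extension of $f(w)$, and for every $\tau>0$,*
$$\mathbb P\big(g(W)\text{ is not full}\big)\le\mathbb P\big(p(W)>\tau\big)+\sum_{s,x}\min\{q(s,x),\tau\}. \tag{2}$$

*Proof.* Regard each pair $(s,x)$ with $s\subset x\in S^C$ as a bin of capacity $q(s,x)$. Regard each value $w$ of $W$ as an item of size $p(w)$, allowed only in the bins $(f(w),\cdot)$.

Take the items one at a time. If $w$ fits in the remaining space of some allowed bin $(f(w),x)$, put it in one such bin and set $g(w)=x$. Otherwise *reject* $w$ and set $g(w)=f(w)$.

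Let $q'(s,x)$ be the space left in bin $(s,x)$ at the end. The bins $(s,\cdot)$ have total capacity $\mathbb P(f(W)=s)$, which is also the total size of the items allowed in them. Hence
$$\sum_x q'(s,x)=\mathbb P\big(f(W)=s,\ W\text{ is rejected}\big). \tag{3}$$

If $W$ is not rejected, set $X'=g(W)$. If it is rejected, draw $X'$ with probabilities proportional to $q'(f(W),\cdot)$. By (3), the pair $(f(W),X')$ has law $(q-q')+q'=q$. So $X'$ has the law of $X_C$ and extends $g(W)$, which shows that $g$ is admissible.

To prove (2), fix $s$. Suppose some rejected item with $f(w)=s$ has size at most $\tau$. It fitted in no allowed bin, so $q'(s,x)<\tau$ for all $x$, and the quantity in (3) is at most $\sum_x\min\{q(s,x),\tau\}$. If there is no such item, that quantity is at most $\mathbb P(f(W)=s,\ p(W)>\tau)$. Now sum over $s$. ∎

For case (b) we also need a standard entropy bound.

**Lemma 5.** *If $Q$ is a finite nonempty set of diameter $d$, then $H(X_C)\le|C^{+d}|\,H(X_Q)/|Q|$ for every finite set $C$.*

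*Proof.* By transitivity and local finiteness, every vertex lies in the same finite number $\mu\geq1$ of distinct sets of the form $\gamma Q$, $\gamma\in\Gamma$. Let $Q_1,\dots,Q_N$ be those that meet $C$. They lie in $C^{+d}$, so $N|Q|\le\mu|C^{+d}|$.

Order $C$. By the chain rule, and because conditioning reduces entropy,
$$H(X_Q)\ge H(X_{Q_i\cap C})\ge\sum_{v\in Q_i\cap C}H\big(X_v\mid X_u,\ u\in C,\ u<v\big).$$
Summing over $i$ gives $N\,H(X_Q)\ge\mu\, H(X_C)$, and the claim follows. ∎

## 4. Proof of the theorem

In case (a), put $d=0$ and $\delta=1$. In case (b), use $h(X)<H(\nu)$ to choose a finite nonempty set $Q$ and $0<\delta\le1$ such that
$$\alpha:=(1+\delta)\frac{H(X_Q)}{|Q|}+\delta<H(\nu),$$
and let $d$ be the diameter of $Q$.

From $\eta$ alone we construct families $\mathcal C_0=\emptyset,\mathcal C_1,\mathcal C_2,\dots$ of finite sets, called *cells*. The cells of $\mathcal C_n$ will be at distance greater than $k$ from each other and have diameter at most a constant $L_n$, with $L_0=0$. Each cell $C$ will carry an admissible rule $g_C$.

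### Step 1: the cells

At stage $n\geq 1$, put
$$t=\lceil2^n/\delta\rceil,\qquad R=t+k+L_{n-1},\qquad r=2R+k+d.$$
Take the tiles and the labelling $\ell_m$ that Lemma 2 gives for $r$ and $\delta$. Each tile $T$ creates a new cell $C$, the union of $T^{+t}$ and all cells of $\mathcal C_{n-1}$ within distance $k$ of $T^{+t}$. We say that $C$ *absorbs* these old cells. Thus
$$T^{+t}\subset C\subset T^{+R}. \tag{4}$$
Let $\mathcal C_n$ consist of the new cells and the unabsorbed old cells. The latter keep their rules.

By (4), the new cells have bounded diameter and are at distance greater than $r-2R\ge k$ from each other. An unabsorbed old cell is at distance greater than $k$ from every $T^{+t}$ and from every other old cell, and hence from every new cell. So $\mathcal C_n$ is separated as required.

### Step 2: the rules

Let $C$ be a new cell. By Lemma 3, the rules of the cells it absorbs glue to an admissible rule $f$ on $C$. Choose a witness $q$, and let $g_C$ be the rule given by Lemma 4 for the following $W$.

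- In case (b), take $W=Y_C$.
- In case (a), choose $\tau>0$ so that the sum in (2) is at most $1/2$, which is possible by dominated convergence. Let $W$ contain the bits on which $f$ depends, and enough further bits of $Y_C$ that $p(w)\le\tau$ for all $w$.

To make this equivariant, we make the choices once for a representative of each $\Gamma$-orbit of triples $(C,\ell_m|_C,f)$, and transport the resulting rule by $\Gamma$. This is well defined: $\ell_m$ is injective on $C\subset T^{+r}$, so an automorphism preserving the triple fixes $C$ pointwise. Transport preserves the conclusions of Lemma 4, because $X$ and $Y$ are $\Gamma$-invariant.

### Step 3: a new cell is filled with probability bounded below

**Claim.** *There is a constant $c>0$ such that, for all large $n$, every cell $C$ created at stage $n$ satisfies $\mathbb P(g_C(Y_C)\text{ is full}\mid\eta)\ge c$.*

Fix $\eta$. This fixes all cells and rules, and does not change the law of $Y$. In case (a), inequality (2) gives the claim with $c=1/2$.

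In case (b), we first bound the entropy of the witness $q$. Lemma 4 either leaves an output unchanged or fills the whole cell. So, by induction, the domain of every $f(w)$ is a union of cells that were created at earlier stages and lie in $C$.

The cells created at stage $j$ are disjoint. Each contains a ball of radius $\lceil 2^j/\delta\rceil$, and so has at least $2^j/\delta$ vertices. Hence $C$ contains at most $\sum_{j\ge1}\delta2^{-j}|C|=\delta|C|$ earlier cells, and $\operatorname{dom}f(w)$ takes at most $2^{\delta|C|}$ values.

A pair $(s,x)$ with $s\subset x$ is determined by $x$ and $\operatorname{dom}s$. Also $|C^{+d}|\le|T^{+r}|\le(1+\delta)|C|$, by (4) and Lemma 2. So Lemma 5 gives
$$H(q)\le H(X_C)+\delta|C|\le\alpha|C|.$$

Fix $\alpha<\beta<\beta'<H(\nu)$, and take $\tau=2^{-\beta'|C|}$ in (2). By Markov's inequality applied to $-\log q$, the pairs with $q(s,x)<2^{-\beta|C|}$ have total mass at most $\alpha/\beta$. There are at most $2^{\beta|C|}$ other pairs. Therefore
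$$\mathbb P\big(g_C(Y_C)\text{ is not full}\mid\eta\big)\le\mathbb P\Big(\frac1{|C|}\sum_{v\in C}\log\frac1{\nu(Y_v)}<\beta'\ \Big|\ \eta\Big)+2^{-(\beta'-\beta)|C|}+\frac\alpha\beta .$$
The first two terms depend only on $|C|$. They tend to zero as $|C|\to\infty$, the first by the weak law of large numbers. Since $|C|\ge2^n$, the claim holds with $c=(1-\alpha/\beta)/2$.

### Step 4: the limit

Define partial configurations on $G$ by
$$\sigma_n=\bigcup_{C\in\mathcal C_n}g_C(Y_C).$$
They are equivariant functions of $(\eta,Y)$, and $\sigma_1\subset\sigma_2\subset\cdots$ for every input. Let $\sigma=\bigcup_n\sigma_n$. Let $\varphi(\eta,Y)$ equal $\sigma$ on its domain, and a fixed element of $S$ elsewhere. Then $\varphi$ is equivariant.

By Lemma 2 and induction on $n$, whether a given set belongs to $\mathcal C_n$, and which rule it carries, are local functions of $\eta$. Cells of $\mathcal C_n$ have bounded diameter and rules are local. Hence whether $\sigma_n(v)$ is defined, and its value, are local functions of $(\eta,Y)$. In particular, $\varphi$ is measurable.

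*Almost surely, $\sigma$ is defined everywhere.* If $o$ lies in a tile of stage $n$, then the cell created by that tile contains $B_n(o)$, by (4). So Lemma 2 and the Claim give
$$\mathbb P\big(B_n(o)\subset\operatorname{dom}\sigma\big)\ge c/6\qquad\text{for all large } n.$$
These events decrease to the event that $\sigma$ is defined everywhere, which therefore has positive probability. This is a $\Gamma$-invariant event of the i.i.d. field $(\eta,Y)$, and $\Gamma$ can move any finite set off itself. By the zero–one law, its probability is 1.

*The map $\varphi$ is finitary.* Almost surely $\sigma_n(o)$ is defined for some $n$. Finitely many digits determine this fact and the value $\sigma_n(o)$. Every input that agrees on those digits has the same output at $o$.

*The output has the law of $X$.* Let $K$ be finite and $x\in S^K$. Condition on $\eta$, and apply Lemma 3 to the cells of $\mathcal C_n$ that meet $K$, inside their union with $K$. This gives $\mathbb P(x\subset\sigma_n\mid\eta)\le\mathbb P(X_K=x)$. Averaging over $\eta$ and letting $n\to\infty$, we obtain
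$$\mathbb P(\sigma|_K=x)\le\mathbb P(X_K=x).$$
Both sides sum to 1 over $x\in S^K$, so they are equal. This proves (a) and (b). ∎

## References

1. F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some intersection theorems for ordered sets and graphs, *J. Combin. Theory Ser. A* 43 (1986), 23–37.
2. A. Connes, J. Feldman and B. Weiss, An amenable equivalence relation is generated by a single transformation, *Ergodic Theory Dynam. Systems* 1 (1981), 431–450.
3. T. S. Han, *Information-Spectrum Methods in Information Theory*, Springer, 2003.
4. M. Harel and Y. Spinka, Finitary codings for the random-cluster model and other infinite-range monotone models, arXiv:1808.02333.
5. M. Keane and M. Smorodinsky, A class of finitary codes, *Israel J. Math.* 26 (1977), 352–371.
6. T. Meyerovitch and Y. Spinka, Entropy-efficient finitary codings, arXiv:2201.06542.
7. D. S. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, *J. Analyse Math.* 48 (1987), 1–141.
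8. M. Smorodinsky, Finitary isomorphism of $m$-dependent processes, in *Symbolic Dynamics and its Applications*, Amer. Math. Soc., 1992, 373–376.
9. Y. Spinka, Finitely dependent processes are finitary, *Ann. Probab.* 48 (2020), 2088–2117; arXiv:1901.00123.
10. Á. Timár, Factor of iid's through stochastic domination, *Israel J. Math.* (2025); arXiv:2306.15120.
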